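# Transverse Sound at the Lower Transition: A Probe of the Symmetry Broken between the A and B Phases of UPt₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the attenuation of transverse sound in the A phase of UPt₃, allowing the order parameter to respond to the wave. The shear strain *rate* drives the chiral mode that goes soft at the lower transition, $T_c^-$. This produces a peak in the viscosity whose height is independent of frequency and whose width is proportional to frequency. Such a peak requires time-reversal symmetry to be broken at $T_c^-$, and the polarization in which it appears identifies the spatial symmetry that is lost. We obtain its height, width and area for an arbitrary hexagonal Fermi surface, including resonant impurity and local inelastic scattering. No static coupling between strain and order parameter is needed. For sound along the $a$ axis, at least a quarter of the peak survives for any populations of the three domains. The peak is substantial for $E_1$ pairing and vanishes for $E_{2u}$ pairing in the absence of hexagonal anisotropy.

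---

UPt₃ has two superconducting phases in zero field, with transitions at $T_c^+\approx495$ mK and $T_c^-\approx435$ mK [1,2]. Ellman, Taillefer and Poirier [2] compared them using transverse sound propagating along $\hat a$. The attenuation for polarization in the basal plane, $\alpha_{ab}$, was enhanced in the upper (A) phase relative to the lower (B) phase. The attenuation for polarization along $\hat c$, $\alpha_{ac}$, was not. They inferred that the two phases differ in symmetry, but the measurement does not say which symmetry is lost.

Later attempts to decide this from the data have depended on the domain structure. Graf, Yip and Sauls [3] reproduced the measurements with a single domain of an $E_{2u}$ state. Wu and Joynt [4] found that $E_{1g}$ and $E_{2u}$ both fit with the most favorable domain, and that neither fits well with three equally populated domains. The Kerr effect indicates that the B phase breaks time-reversal symmetry [5], yet the jump in the shear modulus $c_{66}$ allowed for a two-component order parameter has not been seen [6]. One would therefore like an acoustic signature that identifies the broken symmetry, survives domain averaging, and does not rely on the static coupling responsible for that jump. We derive such a signature here.

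The viscosity formulas of Refs. [2–4] hold the order parameter fixed. This fails near $T_c^-$, where one of its components becomes arbitrarily slow. Several ingredients of the required theory are known. Order-parameter relaxation through a *static* strain coupling has been studied at the onset of superconductivity [7,8] and at a second, time-reversal-breaking transition [9]. The slow component is a Bardasis–Schrieffer mode [10], which softens at such a transition [11] and, in nematic superconductors, couples to light [12]. Sound excites order-parameter modes in superfluid ³He [13] and in chiral superconductors [14]. A coupling of time-reversal-odd order to lattice momentum has been proposed for altermagnets [15]. To our knowledge, the resulting peak at the A–B transition, its microscopic strength and its use as a symmetry test are new.

The discriminating power of the effect follows from symmetry alone. Set $\hbar=k_B=1$ and take the time dependence $e^{-i\omega t}$. Let $u$ be a shear strain and $b$ the real amplitude that condenses below $T_c^-$. They enter the mean-field Hamiltonian as $uU+bB$, with the self-consistency condition $b=-V\langle B\rangle$. Define response functions by

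$$\delta\langle U\rangle=-\chi_{uu}u-\chi_{ub}b,\qquad \delta\langle B\rangle=-\chi_{bu}u-\chi_{bb}b .$$

Eliminating $b$ gives $\delta\langle U\rangle=-\chi u$, where

$$\chi=\chi_{uu}+\frac{\chi_{ub}\chi_{bu}}{V^{-1}-\chi_{bb}} .\tag{1}$$

The viscosity is $\eta=\mathrm{Im}\,\chi/\omega$, and the shift of the shear modulus is $-\mathrm{Re}\,\chi$. The amplitude attenuation is $\alpha=\omega^2\eta/2\rho v_s^3$, with $\rho$ the density and $v_s$ the sound velocity.

Suppose that the A phase is time-reversal symmetric and that $b$ is the only slow variable of its symmetry. Then

$$\chi_{uu}=\text{const}+i\omega\eta_0+O(\omega^2),\qquad V^{-1}-\chi_{bb}=m-i\omega\Gamma+O(\omega^2).$$

Here $\Gamma>0$, and $m\simeq m'(T-T_c^-)$ vanishes at the transition. There are three cases.

(i) If $u$ and $b$ transform differently under the point group of the A phase, then $\chi_{ub}=0$ and there is no anomaly.

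(ii) If they transform alike and $b$ is even under time reversal, Onsager reciprocity gives $\chi_{ub}=\chi_{bu}=c_0+i\omega c_1+\dots$, with real coefficients. At $m=0$ the excess viscosity diverges as $c_0^2/\omega^2\Gamma$ if $c_0\ne0$. If $c_0=0$, it tends to $-c_1^2/\Gamma\le0$.

(iii) If they transform alike and $b$ is odd under time reversal, then $\chi_{ub}=-\chi_{bu}$. The static coupling vanishes, so $\chi_{ub}=i\omega g+O(\omega^2)$ with $g$ real. The last term of Eq. (1) becomes $\omega^2g^2/(m-i\omega\Gamma)$.

In case (iii), the excess viscosity and the anomaly in the modulus are therefore

$$\delta\eta=\frac{g^2}{\Gamma}\,\frac{1}{1+x^2},\qquad
\delta c=-\frac{\omega g^2}{\Gamma}\,\frac{x}{1+x^2},\qquad
x=\frac{m'(T-T_c^-)}{\omega\Gamma}\ge0 .\tag{2}$$

These expressions are exact to leading order in $\omega$ at fixed $x$. The area of the peak on the A side does not involve the damping:

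$$\mathcal A=\int_{T>T_c^-}\delta\eta\,dT=\frac{\pi\omega g^2}{2m'} .\tag{3}$$

Comparing the three cases gives a criterion. *The excess viscosity at $T_c^-$ has a finite positive limit as $\omega\to0$ only if the new order is odd under time reversal and has the spatial symmetry of the strain.* The peak is lost if one takes $\omega\to0$ at fixed $T>T_c^-$. Since $\delta c\propto\omega$, it also leaves no trace in the static moduli.

Symmetry does not tell us whether $g$ is large enough to matter, so we now compute it. We use weak-coupling theory on any Fermi surface of $D_{6h}$ symmetry, with a density of states $N_F$ per spin that is constant in energy. The pairing is $E_{1g}$, or $E_{1u}$ or $E_{2u}$ with $\mathbf d\parallel\hat c$. The real basis functions $Y_1,Y_2$ are normalized by $\langle Y_1^2\rangle=\langle Y_2^2\rangle=1$, where brackets from now on denote a Fermi-surface average. As in Ref. [3], the transition is split by unequal coupling constants for the two components.

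The A-phase gap is $\Delta=\Delta_0Y_1(\mathbf k)$, and the B phase adds $ibY_2(\mathbf k)$. In Nambu notation,

$$G^{-1}=z(\epsilon)-\xi\tau_3-\Delta\tau_1,\qquad
U=\sum_{\mathbf k}\lambda\,\psi^\dagger\tau_3\psi,\qquad
B=\sum_{\mathbf k}Y_2\,\psi^\dagger\tau_2\psi .\tag{4}$$

Here $\lambda(\mathbf k)$ is any deformation potential with the symmetry of $k_xk_y$, in the axes of the domain.

In $z=\epsilon-\Sigma(\epsilon)$, the self-energy may be any scalar functional of the momentum-integrated Green function with $\gamma(\epsilon)\equiv\mathrm{Im}\,z>0$. This covers the self-consistent $t$-matrix in the unitary and Born limits, together with local inelastic scattering. We work at wavevector $q\to0$, since gradient terms change $m$ only at order $q^2\propto\omega^2$. Inertial forces on the electrons in the lattice frame, which involve the bare mass, are neglected.

There are no self-energy vertex corrections in this channel. The first-order change of the momentum-integrated Green function consists of terms

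$$\langle\lambda F\rangle,\qquad\langle Y_2\Delta F\rangle,\qquad\langle\lambda\Delta F\rangle,\qquad\langle Y_2F\rangle,$$

where $F$ depends on $\mathbf k$ only through $\Delta^2$. The first two vanish under $k_x\to-k_x$. The last two vanish under $k_z\to-k_z$ for $E_{1g}$, and under $\mathbf k\to-\mathbf k$ for odd parity. Hence $\delta\Sigma=0$.

The real fluctuation $Y_2\tau_1$ also decouples, because its traces with $\tau_2$ and $\tau_3$ are odd in $\xi$. Equation (1), evaluated with dressed bubbles, is therefore the complete response of the model in this channel.

Let unprimed and primed quantities refer to the Matsubara frequencies $i\epsilon_n$ and $i\epsilon_n+i\nu$, and put $\Omega=\sqrt{\Delta^2-z^2}$ with $\mathrm{Re}\,\Omega>0$. A bubble with vertices $a$ and $a'$ is $-TN_F\sum_n\int d\xi\,\langle\mathrm{Tr}[aG'a'G]\rangle$. The traces for $(\tau_3,\tau_3)$, $(\tau_2,\tau_2)$ and $(\tau_3,\tau_2)$ have the common denominator $(\xi^2+\Omega^2)(\xi^2+\Omega'^2)$. Their numerators are, respectively,

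$$2(zz'+\xi^2-\Delta^2),\qquad 2(zz'-\xi^2-\Delta^2),\qquad 2i\Delta(z-z').$$

Integrating over $\xi$ gives $\chi_{ij}=T\sum_nP_{ij}$, up to a real constant in $\chi_{uu}$. With $D=\Omega\Omega'(\Omega+\Omega')$,

$$\begin{aligned}
P_{uu}&=-2\pi N_F\langle\lambda^2(\Omega\Omega'+zz'-\Delta^2)/D\rangle,\\
P_{bb}&=2\pi N_F\langle Y_2^2(\Omega\Omega'-zz'+\Delta^2)/D\rangle,\\
P_{ub}&=-P_{bu}=2\pi iN_F\langle\lambda Y_2\Delta\,(z'-z)/D\rangle .
\end{aligned}\tag{5}$$

The continuation $i\nu\to\omega+i0$ of any such sum is

$$-\int\frac{d\epsilon}{2\pi i}\left\{f(\epsilon_-)\,[P^{RR}-P^{RA}]+f(\epsilon_+)\,[P^{RA}-P^{AA}]\right\}.$$

Here $f$ is the Fermi function, $P$ is evaluated at $(\epsilon_+,\epsilon_-)$ with $\epsilon_\pm=\epsilon\pm\omega/2$, and the superscripts label retarded and advanced arguments. The part linear in $\omega$ is

$$\frac{\omega}{2\pi i}\int d\epsilon\,(-f')\left[P^{RA}-\tfrac12(P^{RR}+P^{AA})\right]
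+\frac\omega2\,T\sum_n(\partial_1-\partial_2)P\Big|_{(i\epsilon_n,i\epsilon_n)} .\tag{6}$$

In $P^{RA}$ we have $z'-z=2i\gamma$ and $D=2/w$, where

$$w=\frac1{|\Omega|^2\,\mathrm{Re}\,\Omega},\qquad
\gamma w=\frac{\mathrm{Im}(1/\Omega)}{\mathrm{Re}\,z}.\tag{7}$$

The second identity follows from $\mathrm{Re}\,\Omega\;\mathrm{Im}\,\Omega=-\gamma\,\mathrm{Re}\,z$.

We first recover the known background. For $P_{uu}$ only the $RA$ term survives in Eq. (6). Using $|z|^2=\Delta^2-\mathrm{Re}(\Omega^2)+2\gamma^2$, we find

$$\eta_0=N_F\int d\epsilon\,(-f')\left\langle\lambda^2\left[(\mathrm{Im}\,\Omega)^2+\gamma^2\right]w\right\rangle .\tag{8}$$

This is the quasiparticle viscosity of Ref. [3]. In the normal state with constant $\gamma=1/2\tau$, it reduces to $\eta_n=2N_F\langle\lambda^2\rangle\tau$.

The main results come from the other two bubbles. $P_{bb}$ is symmetric in its arguments, so the last term of Eq. (6) vanishes. Its bracket equals

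$$\pi N_F\left\langle Y_2^2w\left[|\Omega|^2-|z|^2+\Delta^2-2(\mathrm{Re}\,\Omega)^2\right]\right\rangle=-2\pi N_F\langle Y_2^2\gamma^2w\rangle .$$

For $P_{ub}$, the $RR$ and $AA$ terms vanish at equal arguments, and $P_{ub}^{RA}=-2\pi N_F\langle\lambda Y_2\Delta\gamma w\rangle$. The derivative term is $\tfrac12(\partial_1-\partial_2)P_{ub}=i\pi N_F\langle\lambda Y_2\Delta\,\dot z/\Omega^3\rangle$, with $\dot z=dz/d\epsilon$. Therefore

$$g=N_F\langle\lambda Y_2\Delta\,K\rangle,\qquad
K=\int d\epsilon\,(-f')\,\gamma w+\pi T\sum_n\frac{\dot z_n}{\Omega_n^3},\tag{9}$$

$$\Gamma=N_F\int d\epsilon\,(-f')\,\langle Y_2^2\gamma^2w\rangle,\qquad
m=\frac1V-2\pi N_FT\sum_n\left\langle\frac{Y_2^2}{\Omega_n}\right\rangle .\tag{10}$$

The last sum carries the usual pairing cutoff. Equations (2), (9) and (10) determine the peak for any value of $\Delta_0/T$ and any scattering rate.

The essential point is that $g$ contains the same $\lambda$ that sets the normal-state attenuation. It is nonzero in this particle–hole symmetric model, in which the static coupling responsible for a $c_{66}$ jump vanishes. The absence of that jump therefore places no bound on the peak.

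The kernel $K$ is positive whenever $\dot z_n\ge0$. This holds for constant $\gamma$. It also holds for unitary impurities with normal-state width $\gamma_n$. In that case $z(i\epsilon)=iy$ obeys $\epsilon=y-\gamma_n/\langle y/\sqrt{y^2+\Delta^2}\rangle$ for $\epsilon>0$, and the right-hand side increases with $y$.

When scattering is weak, its mechanism drops out of $g$. By Eq. (7), $\gamma w$ tends to $1/(|\epsilon|\sqrt{\epsilon^2-\Delta^2})$ above the gap and to zero below it. With $E=\sqrt{\xi^2+\Delta^2}$, the two terms of $K$ become

$$\int d\xi\,\frac{-f'(E)}{E^2}\qquad\text{and}\qquad\int d\xi\left[\frac{\tanh(E/2T)}{2E^3}+\frac{f'(E)}{E^2}\right].$$

Their sum is

$$K=\int d\xi\,\frac{\tanh(E/2T)}{2E^3}\le\frac{\pi}{4T|\Delta|},\tag{11}$$

and the bound is approached for $|\Delta|\ll T$. Up to a factor $\Delta^2$, this is the static Tsuneto function familiar from ³He [13]. The area (3) is thus independent of the scattering in a clean crystal, although the height and width are not.

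For a small splitting of the transitions, the area can be given explicitly. Expand $1/\Omega_n$ to order $\Delta^2$ and put $s=7\zeta(3)/8\pi^2T^2$. The gap equation and Eq. (10) give

$$\ln\frac{T_c^+}{T}=s\Delta_0^2\langle Y_1^4\rangle,\qquad
m=2N_F\left[\ln\frac T{T_0}+s\Delta_0^2\langle Y_1^2Y_2^2\rangle\right],$$

where $T_0$ is the bare transition temperature of the second component.

Threefold rotation symmetry makes both $\langle(Y_1+iY_2)^4\rangle$ and $\langle(Y_1^2+Y_2^2)(Y_1+iY_2)^2\rangle$ vanish. Hence $\langle Y_1^4\rangle=3\langle Y_1^2Y_2^2\rangle$ on any Fermi surface, and $m'=4N_F/3T_c^-$. For $\omega\ll1/\tau\ll\Delta_0\ll T$, Eqs. (3), (9) and (11) then yield

$$\frac{\mathcal A}{\eta_n}=\frac{3\pi^3}{256}\,\frac{\omega}{T_c^-\tau}\,R,\qquad
R=\frac{\langle\lambda Y_2\,\mathrm{sgn}\,Y_1\rangle^2}{\langle\lambda^2\rangle}\le1 .\tag{12}$$

The magnitude of the electron–phonon coupling has cancelled, leaving only the geometric factor $R$.

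The height is also elementary if $\gamma$ is constant and $\gamma,\Delta_0\ll T$. We may then replace $-f'$ by $1/4T$ in integrals over $w$ and drop the Matsubara sum in $K$. Equation (7) and the Kramers–Kronig relation for $1/\Omega$ give

$$\int d\epsilon\,\gamma w=\pi W,\qquad W=(\Delta^2+\gamma^2)^{-1/2}.$$

In Eq. (8) we use the identity $[(\mathrm{Im}\,\Omega)^2+\gamma^2]w=\mathrm{Im}(z/\Omega)/\gamma-\Delta^2w$. The density of states $\mathrm{Im}(z/\Omega)$ has thermal average $1+O(\Delta^2/T^2)$. To leading order,

$$g=\frac{\pi N_F}{4T}\langle\lambda\Delta Y_2W\rangle,\qquad
\Gamma=\frac{\pi N_F\gamma}{4T}\langle Y_2^2W\rangle,\qquad
\eta_n-\eta_0=\frac{\pi N_F}{4T\gamma}\langle\lambda^2\Delta^2W\rangle .$$

The factor $\gamma W$ in $\Gamma$ is the one found by Kramer and Watts-Tobin for phase relaxation [16]. At $T_c^-$ the mode thus restores a fraction

$$r=\frac{g^2/\Gamma}{\eta_n-\eta_0}
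=\frac{\langle\lambda\Delta Y_2W\rangle^2}{\langle\lambda^2\Delta^2W\rangle\,\langle Y_2^2W\rangle}\le1\tag{13}$$

of the whole drop in attenuation caused by the A-phase gap.

As an example, take $E_{1g}$ pairing on a sphere, with $Y_{1,2}=\sqrt{15}\,\hat k_z\hat k_{x,y}$ and $\lambda\propto\hat k_x\hat k_y$. The required averages are

$$\langle|\hat k_x\hat k_z|\hat k_y^2\rangle=\frac2{15\pi},\qquad
\langle|\hat k_x^3\hat k_z|\hat k_y^2\rangle=\frac4{105\pi},\qquad
\langle\hat k_y^2|\hat k_z/\hat k_x|\rangle=\frac{2L}{3\pi}.$$

The last is cut off by $\gamma$ at the node, so $L=\ln(\Delta_{\max}/\gamma)$ to logarithmic accuracy. These give $R=4/\pi^2$ and, for $\gamma\ll\Delta_{\max}$, $r=7/(10L)$. For $\gamma\gg\Delta_{\max}$, $W$ is constant and $r=3/7$. The collective term is therefore comparable to the quasiparticle effect on which earlier analyses were based.

Equation (9) also separates the two leading candidates. Write $\lambda=k_xk_y\ell(\mathbf k)$, where $\ell$ is invariant and of one sign, and let $h(\mathbf k)$ be a real form factor.

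- For $E_1$ pairing with $(Y_1,Y_2)=(k_x,k_y)h$, the product $\lambda Y_1Y_2=k_x^2k_y^2h^2\ell$ has one sign. Given $K>0$, it follows that $g\ne0$ on any Fermi surface.
- For $E_{2u}$ pairing with $(Y_1,Y_2)=(k_x^2-k_y^2,\,2k_xk_y)k_zh$, the product is proportional to $k_x^2k_y^2(k_x^2-k_y^2)$. This is odd under $k_x\leftrightarrow k_y$, while $K$ is even. If the Fermi surface, $h$ and $\ell$ are axially symmetric, then $g=0$ at every temperature and scattering rate.

Hexagonal anisotropy of relative size $\kappa$ gives the $E_{2u}$ state a peak of order $\kappa^2$. The distinction between $E_1$ and $E_{2u}$ is therefore quantitative.

The distinction between polarizations is exact, because $b$ transforms as $Y_1Y_2$ and case (i) applies to every other strain. Including the two mixed-representation models considered in Ref. [3], the selection rules are as follows.

| Pairing | Symmetry of $Y_1Y_2$ | Peak in $\alpha_{ab}$ | Peak in $\alpha_{ac}$ |
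|---|---|---|---|
| $E_{1g}$, $E_{1u}$ | $xy$ | present | forbidden |
| $E_{2u}$ | $xy$ | only through hexagonal anisotropy | forbidden |
| $A_{1g}\oplus E_{1g}$ | $xz,\ yz$ | forbidden | allowed |
| $A_{2u}\oplus B_{1u}$ | that of no strain | forbidden | forbidden |

Domains cannot remove the peak. Consider a domain whose axes make an angle $\theta$ with the propagation direction. The in-plane wave has an $xy$ component $u\cos2\theta$. The remainder has the full symmetry of the domain, so it couples neither to $b$ nor to the $xy$ component.

The electronic term is a small perturbation of the elastic tensor, so the contributions of the domains add [4]. Equations (2) and (3) are then multiplied by the domain average $p$ of $\cos^22\theta$. For propagation along $\hat a$, the three domains have $\theta=0,\pm60^\circ$ modulo $90^\circ$. If $n_0$ is the volume fraction with $\theta=0$,

$$p=\frac{1+3n_0}{4}\ge\frac14 ,\tag{14}$$

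and equal populations give $p=1/2$.

Turning the propagation direction by $45^\circ$ in the basal plane replaces $p$ by $1-p$. The sum of the two peaks is therefore independent of the domain structure, while their ratio measures $n_0$. Wherever the peak is present, this tests the single-domain assumption of Ref. [3] without a model for the gap.

We close with the size of the effect and the limits of the calculation. Reference [3] gives $\tau\approx120$ ps near $T_c$ for the crystal of Ref. [2], and $\omega/2\pi=165$ MHz. Then $\omega\tau\approx0.12$, and the gap equation above gives $\Delta_{\max}\approx1.5\,T_c^-$, so that $L\approx3$. For the spherical $E_{1g}$ example with $p=1$, the formulas give

- a height $\delta\eta/\eta_n=\Delta_{\max}/5LT\approx0.1$;
- a half-width $15\omega\gamma L/16\Delta_{\max}\approx1$ mK;
- an area $\mathcal A/\eta_n\approx0.2$ mK.

Because $\Delta_{\max}$ is not small compared with $T$, these are order-of-magnitude estimates. A comparison with data should use Eqs. (9) and (10). A spread of local transition temperatures broadens the peak but preserves its area, so a 10 mK spread would leave a feature at about the one percent level.

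Even $R=1$ gives an area of only about 0.4 mK. The mode therefore does not explain the enhancement of $\alpha_{ab}$ across the whole A phase, and we do not claim that the published data resolve it.

Our derivation is mean-field and covers $T\ge T_c^-$. On the B side, Landau theory suggests the same line shape with $m$ replaced by about $2|m|$, but we have not derived this microscopically. As in Ref. [4], each domain is treated as uniform. This requires domains larger than both the mean free path and the correlation length of $b$.

In conclusion, transverse sound can determine which symmetry is broken between the A and B phases of UPt₃, going beyond the evidence that the phases differ. A viscosity peak at $T_c^-$ with frequency-independent height shows that time reversal is broken, and its polarization gives the spatial symmetry of the new order. Its strength, fixed by Eqs. (9) and (10), separates $E_1$ from $E_{2u}$ pairing when hexagonal anisotropy is moderate. The test requires neither a single domain nor a measurable jump in $c_{66}$.

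---

[1] R. Joynt and L. Taillefer, Rev. Mod. Phys. **74**, 235 (2002).

[2] B. Ellman, L. Taillefer, and M. Poirier, arXiv:cond-mat/9511073; Phys. Rev. B **54**, 9043 (1996).

[3] M. J. Graf, S.-K. Yip, and J. A. Sauls, Phys. Rev. B **62**, 14393 (2000).

[4] W. C. Wu and R. Joynt, Phys. Rev. B **65**, 104502 (2002).

[5] E. R. Schemm *et al.*, Science **345**, 190 (2014).

[6] B. J. Ramshaw, arXiv:2607.28365.

[7] K. Miyake and C. M. Varma, Phys. Rev. Lett. **57**, 1627 (1986).

[8] M. Sigrist, Prog. Theor. Phys. **107**, 917 (2002).

[9] *Ultrasound response to time-reversal symmetry breaking below the superconducting phase transition*, arXiv:2509.18922.

[10] A. Bardasis and J. R. Schrieffer, Phys. Rev. **121**, 1050 (1961).

[11] S. Maiti and P. J. Hirschfeld, Phys. Rev. B **92**, 094506 (2015).

[12] H. Uematsu, T. Mizushima, A. Tsuruta, S. Fujimoto, and J. A. Sauls, Phys. Rev. Lett. **123**, 237001 (2019).

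[13] D. Vollhardt and P. Wölfle, *The Superfluid Phases of Helium 3* (Taylor & Francis, London, 1990).

[14] H.-Y. Kee, Y. B. Kim, and K. Maki, Phys. Rev. B **62**, 5877 (2000); T. Matsushita, T. Mizushima, I. Vekhter, and S. Fujimoto, arXiv:2112.12710.

[15] C. R. W. Steward, R. M. Fernandes, and J. Schmalian, Phys. Rev. B **108**, 144418 (2023).

[16] L. Kramer and R. J. Watts-Tobin, Phys. Rev. Lett. **40**, 1041 (1978).
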